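\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,pre]{revtex4-2}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Necking without end: an infinite bifurcation cascade behind collapsed homoclinic snaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path continuation in Kerr cavities with fourth-order dispersion has shown that collapsed homoclinic snaking forms when isolas reconnect at necking bifurcations. We prove that this non-variational model has infinitely many necking bifurcations, of both bright and dark localized states, for every sufficiently large quartic dispersion coefficient. They accumulate at a fold of the curve of stationary uniform fronts. Their distance to the fold decreases geometrically, at a rate fixed by the spatial eigenvalues of the plateau and the degeneracy of the fold. Both the front and its fold are obtained analytically. We also show that the cascade occurs in any analytic reversible system with such a fold and oscillatory front tails, and that it extends to hybrid states.
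\end{abstract}

\maketitle

\section{Introduction}

A localized state (LS) of a one-dimensional dissipative system can often be viewed as two fronts bound together, and the type of front decides how these states are arranged in parameter space. Fronts between a uniform state and a pattern produce {\it standard homoclinic snaking} \cite{woods,beck}. Fronts between two uniform states produce {\it collapsed homoclinic snaking}, as Knobloch and Wagenknecht proved for a nondegenerate front with oscillatory tails \cite{kw05}.

When two uniform states and a pattern coexist, one structure can turn into the other. This was observed in a vegetation model \cite{zelnik} and traced, in the variational Swift-Hohenberg equation (SHE), to branch reconnections known as {\it necking bifurcations} \cite{pr23,prat}. Akakpo, Haelterman, Leo and Parra-Rivas \cite{akakpo} found the same scenario in the non-variational Lugiato-Lefever equation (LLE) with fourth-order dispersion (FOD). As the detuning grows, the standard snakes break into isolas, which later merge to build the collapsed snake.

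These studies are numerical and locate a few necking points on a finite domain. They leave open whether the cascade is infinite, what organizes it, and how it scales. The theory of Refs.~\cite{kw05,kw08} does not settle this, since it assumes a nondegenerate front. The closest related mechanism that we know of is the formation of closed curves of global bifurcations near nontransversal T-points of three-dimensional flows \cite{algaba}.

Here we answer these questions for the stage of the transition in which the collapsed snake is formed. For the LLE with strong FOD we prove, with no hypothesis on its solutions, that the cascade is infinite and geometric, and that it is organized by a fold of the uniform front. We also prove a model-independent version, which gives a precise form to the generality proposed in Ref.~\cite{akakpo}.

Section~\ref{sec:2} presents the model and the main result. Section~\ref{sec:3} rescales the LLE near the onset of bistability, and Section~\ref{sec:4} studies the fronts of the limiting equation. In Section~\ref{sec:5} we show that the front of the LLE must fold, and in Section~\ref{sec:6} we derive the cascade. Section~\ref{sec:7} discusses the scope of the results.

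\section{Model and methods}\label{sec:2}

We take the model of Ref.~\cite{akakpo}, with the same second-order dispersion $d_2=-1$ and a general FOD coefficient $d_4>0$:
\begin{equation}\label{LLE}
\partial_tA=-(1+i\Delta)A+i(\partial_x^2+d_4\partial_x^4)A+i|A|^2A+S .
\end{equation}
Here $x\in\mathbb R$, $\Delta$ is the detuning and $S$ the pump. Steady states solve an analytic system
\begin{equation}\label{ode}
U'=\mathbf f(U;S,\Delta),\qquad U\in\mathbb R^{2N},
\end{equation}
with $N=4$. It is reversible: $\mathbf f(RU)=-R\mathbf f(U)$ for a linear involution $R$ with $\dim\Fix R=N$. Uniform fronts are heteroclinic orbits, and even LSs are homoclinic orbits that meet $\Fix R$.

At fixed $\Delta$, the unknowns of the front problem are the profile, centered by a phase condition, and the pump $S$. The {\it corank} of a front is the dimension of the kernel of the linearized problem. Fronts of corank zero are {\it regular}. As $\Delta$ varies they trace a curve, the {\it Maxwell curve}.

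Suppose that even LSs, together with their parameters $(S,\Delta)$, form locally an analytic surface. A {\it necking bifurcation} N is a point around which this surface has coordinates with
\begin{equation}\label{neck}
\Delta-\Delta_{\rm N}=\xi_1^{2k}-\xi_2^2,\qquad k\in\{1,2,\dots\}.
\end{equation}
The branches at fixed $\Delta$ are the level curves. For every $k$, two of them touch at $\Delta_{\rm N}$ and then separate with their ends exchanged. The generic case, sketched in Ref.~\cite{akakpo}, is $k=1$.

\begin{theorem}\label{main}
There are constants $d_0,C_0$ such that, for every $d_4\ge d_0$, Eq.~(\ref{LLE}) has the following properties.

(a) A Maxwell curve of fronts between the bottom and top uniform states $A_h^{b,t}$, followed towards lower detuning, turns back at a point $(S_*,\Delta_*)$ with
\[
1/8<d_4(\Delta_*-\sqrt3)<C_0 .
\]
Both uniform states are spectrally stable there.

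(b) Bright LSs undergo an infinite sequence of necking bifurcations at points $(S_n,\Delta_n)\to(S_*,\Delta_*)$, and
\begin{equation}\label{law}
\Delta_n-\Delta_*=[C_*+o(1)]\exp\Big(-\frac{2\pi\alpha n}{p\,\omega}\Big).
\end{equation}
Here $C_*>0$, $p>0$ is rational, and $\pm\alpha\pm i\omega$ are the leading spatial eigenvalues of $A_h^t$ at $(S_*,\Delta_*)$. The widths of consecutive bifurcating states differ by $2\pi/\omega+o(1)$. If the fold is simple, $p=k=1$.

(c) The same holds for dark LSs, with the eigenvalues of $A_h^b$.
\end{theorem}

Simple folds are defined in Section~\ref{sec:6}. The proof combines a priori estimates, analytic continuation in the sense of Dancer, Buffoni and Toland \cite{bt}, and Lin's method \cite{lin,kw05}.

\section{Uniform states and fronts near the cusp}\label{sec:3}

Uniform bistability begins at $\Delta=\sqrt3$, where $|A|^2=I_c\equiv2/\sqrt3$. Formal reductions to the SHE near this cusp are well known \cite{tml,hariz}, and we need an exact version. With $\zeta=e^{i\pi/3}$ and real $u,r$, put
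\begin{gather*}
A=\sqrt{I_c}\,e^{-i\pi/6}(1+\zeta w),\qquad w=\epsilon u+i\zeta\epsilon^2r,\\
\Delta=\sqrt3+I_c\epsilon^2,\qquad S=I_c^{3/2}(1+s),
\end{gather*}
where $2s=\epsilon^2+\epsilon^3\eta$. Take $(I_c\epsilon^2/d_4)^{1/4}x$ as the new coordinate, still called $x$, and define
\begin{equation}\label{q}
D=\partial_x^4+q\partial_x^2,\qquad q=[d_4(\Delta-\sqrt3)]^{-1/2}.
\end{equation}
The steady LLE becomes
\begin{multline*}
\epsilon^2Dw=-\zeta(w-\bar w)+\epsilon^2(\bar\zeta+w)+\zeta s\\
-\zeta w^2-2\bar\zeta|w|^2-w|w|^2 .
\end{multline*}
Its components in the real basis $\{1,i\zeta\}$ are
\begin{align}
Du={}&\eta+u-u\,n_\epsilon+\epsilon r^2,\label{ueq}\\
(1+\epsilon^2D)r={}&\sqrt3\,(u^2-\tfrac12)+\epsilon(\tfrac{\sqrt3}{2}\eta-4ur)\nonumber\\
&+\epsilon^2r(1+2\sqrt3\,r-n_\epsilon),\label{req}
\end{align}
with $n_\epsilon=u^2-\sqrt3\,\epsilon ur+\epsilon^2r^2$. We use $(\eta,q)$ in place of $(S,\Delta)$, so lowering the detuning increases $q$. For $q$ in a compact subset of $(0,\sqrt8)$, $\epsilon=1/(q\sqrt{I_cd_4})$ tends to zero as $d_4\to\infty$.

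For small $\eta$, the states $A_h^{t,b}$ have $u\approx\pm1$. Four of their spatial eigenvalues are close to the roots of $\lambda^4+q\lambda^2+2=0$, which form a complex quartet. The other four satisfy $\epsilon^2\lambda^4\approx-1$ and have real parts of order $\epsilon^{-1/2}$. Both states are therefore hyperbolic.

They are also stable in time. With $I=|A_h|^2$, a perturbation of unscaled wave number $\kappa$ has growth rates $-1\pm[I^2-(\Delta-2I+\kappa^2-d_4\kappa^4)^2]^{1/2}$. These have real part $-1$ for large $\kappa$. They can reach the imaginary axis only at zero, which hyperbolicity excludes.

Let $\mathcal X^j$ be the space of functions whose derivatives up to order $j$ are continuous and have limits at $\pm\infty$, with the supremum norm. The operator $(1+\epsilon^2D)^{-1}$ is a convolution. After rescaling, its symbol is $(1-\epsilon q\kappa^2+\kappa^4)^{-1}$, so its kernel is bounded in $L^1$ as $\epsilon\to0$. For bounded $(u,\eta)$, the contraction principle thus solves Eq.~(\ref{req}) for $r\in\mathcal X^0$, analytically and with uniform bounds. Fronts are then zeros of the analytic map
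\begin{equation}\label{F}
\mathcal F_{d_4}(u,\eta,q)=\big(Du+u^3-u-\eta-\epsilon\mathcal R,\ u(0)\big),
\end{equation}
where $u\in\mathcal X^4$, the values lie in $\mathcal X^0\times\mathbb R$, and $\mathcal R=\sqrt3u^2r+r^2-\epsilon ur^2$. On bounded sets, $\mathcal F_{d_4}$ and its derivative in $(u,\eta)$ converge uniformly as $d_4\to\infty$. The limit $\mathcal F_\infty$ is obtained by dropping $\epsilon\mathcal R$.

\begin{lemma}\label{tails}
Consider fronts with $(u,r)$ in a bounded set, small $\eta$ and small $\epsilon$. No nonzero bounded solution of the variational equation, or of its adjoint, decays faster at $+\infty$ or $-\infty$ than the leading eigenvalues prescribe.
\end{lemma}

\begin{proof}
Both equations have the form $D\phi=b_{11}\phi+b_{12}\chi$, $(1+\epsilon^2D)\chi=b_{21}\phi+b_{22}\chi$, with $|b_{ij}|\le C$ and $|b_{22}|\le C\epsilon$. Fix a large $\gamma$. A solution with no leading component at $+\infty$ decays there at a rate of order $\epsilon^{-1/2}$, so $e^{\gamma x}(\phi,\chi)\in H^4$.

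On the line $\re z=-\gamma$ we have $|z^4+qz^2|\ge\gamma^2(\gamma^2-3)$, and $\re(z^4+qz^2)$ is bounded below. In the $L^2$ norm with weight $e^{\gamma x}$, Plancherel's theorem gives $\|\chi\|\le C'\|\phi\|$ and $\|\phi\|\le C'\gamma^{-4}\|\phi\|$ for small $\epsilon$, with $C'$ independent of $\gamma$. Hence $\phi=\chi=0$. The same argument applies at $-\infty$.
\end{proof}

\section{Uniform fronts in the Swift-Hohenberg limit}\label{sec:4}

The limiting equation has a first integral, which takes equal values at the two outer uniform states only if $\eta=0$. Its fronts are therefore the {\it kinks} of
\begin{equation}\label{SH}
u''''+qu''+f(u)=0,\qquad f(u)=u^3-u,
\end{equation}
that is, the solutions with $u(\pm\infty)=\pm1$. Throughout, $0\le q<\sqrt8$. With $F(u)=(u^2-1)^2/4$, kinks have zero energy,
\begin{equation}\label{H}
u'u'''-\tfrac12u''^2+\tfrac q2u'^2+F(u)=0,
\end{equation}
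and are critical points of the action
\[
J=\int\big[\tfrac12u''^2-\tfrac q2u'^2+F(u)\big]dx .
\]
By the stable manifold theorem, as $x\to+\infty$,
\begin{equation}\label{tail}
u-1=\re(ce^{-\lambda x})+O(e^{-2x\re\lambda}),
\end{equation}
where $\lambda$ is not real and $c\neq0$ depends continuously on the kink. The expansion is locally uniform and may be differentiated.

We call a kink {\it nested} if $u(0)=0<u'(0)$, its critical points $0<x_1<x_2<\cdots$ are nondegenerate, the values $u_i=u(x_i)$ satisfy
\begin{equation}\label{nest}
u_1>u_3>\dots>1>\dots>u_4>u_2>-1,
\end{equation}
and the same is true of $-u(-x)$.

At a nested kink, $L=D+3u^2-1$ is a compact perturbation of the invertible operator $D+2$. The derivative of $\mathcal F_\infty$ in $(u,\eta)$ is therefore Fredholm of index zero. Pairing $L\phi={\rm const}$ with $u'$ shows that the constant is zero, so the kernel of this derivative is $\{\phi\in\ker L:\phi(0)=0\}$. Since $\dim\ker L\le2$ and $u'\in\ker L$, the corank is at most one.

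\subsection{Monotone laps}

A {\it lap} is a piece of solution between consecutive critical points. Following Refs.~\cite{pt,bv}, we regard $\rho=|u'|^{3/2}$ as a function of $u$ on a lap. Equation~(\ref{H}) becomes
\begin{equation}\label{rho}
\rho_{uu}=-\tfrac{3q}{4}\rho^{-1/3}-\tfrac32F(u)\rho^{-5/3}.
\end{equation}

\begin{lemma}\label{laps}
Bounded nonconstant solutions of Eqs.~(\ref{SH}) and (\ref{H}), with $0\le q\le q_1<\sqrt8$, have these properties.

(a) On each lap $\rho$ is concave. Laps with the same range are translates or mirror images of one another.

(b) Local extrema are nondegenerate and their values differ from $\pm1$.

(c) The solutions, their derivatives and the lengths of their laps are uniformly bounded.
\end{lemma}

\begin{proof}
(a) The right side of Eq.~(\ref{rho}) is nonpositive and nondecreasing in $\rho$. The difference of two solutions is thus convex where it is positive, which gives uniqueness.

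(b) At a critical point $u''^2=2F(u)$. An extremum with $u=\pm1$ would have $u''=u'''=0$, making $u$ constant.

(c) Multiply Eq.~(\ref{SH}) by $\chi u$, with $\chi=\sech(x-x_0)$, and integrate by parts. This gives $\int\chi(u''^2+u^4)\le C\int\chi(|uu''|+u^2)$, and hence the uniform bounds. Laps of unbounded length would contain longer and longer intervals on which $u$ tends to a constant, which is $\pm1$ by Eq.~(\ref{H}). Normalize $u'$ by its Cauchy data at the midpoints. A subsequence converges to a nonzero solution of $D\phi+2\phi=0$ of one sign, but all such solutions oscillate.
\end{proof}

Concavity also shows that a nonconstant limit of laps has no interior critical point.

\subsection{The primary front}

Our starting point is an odd minimizer of the action. The construction and the cutting argument are classical \cite{pt,kv}.

\begin{lemma}\label{primary}
At $q=0$ there is a regular nested kink.
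\end{lemma}

\begin{proof}
{\it Existence.} Minimize $J$ on $[0,\infty)$ subject only to $u(0)=0$. The direct method gives a minimizer, with $u''(0)=0$ and, up to sign, $u(\infty)=1$. Its odd extension is a kink. If $u$ vanished again, or if the curve $(u,u')$ met itself, cutting out a piece would lower $J$. So $u>0$ for $x>0$, and this curve is simple.

As in Ref.~\cite{bfgk}, consider $K=(u-1)u''-u'^2$. For $x\ge0$,
\[
K''=-u''^2-u(u+1)(u-1)^2\le0 .
\]
Since $K,K'\to0$, we get $K<0$ and $K'=(u-1)u'''-u'u''>0$. Thus $u'(0)>0$, and each critical point is a nondegenerate maximum above $1$ or minimum below $1$. A simple curve that always crosses a ray in the same direction does so monotonically. This gives Eq.~(\ref{nest}).

{\it The central lap.} Here $\rho$ is even and concave, so $u'$ decreases on $[0,x_1]$. Let $\kappa^4=1/8$. The function $\tanh\kappa x$ makes the left side of Eq.~(\ref{H}) nonnegative, so it defines a subsolution of Eq.~(\ref{rho}) on $(-1,1)$. The comparison used in Lemma~\ref{laps}(a) gives $u'\ge\kappa(1-u^2)$, and hence $u\ge\tanh\kappa x$ on $[0,x_1]$.

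{\it The first minimum.} Let $u(\bar x)=1$ with $0<\bar x<x_1$, and let $b=u_1-1$. From $K'>0$ we have $u'''(x_1)>0$. As $u''''\le0$ on $[\bar x,x_1]$, $u'''>0$ there. So $u'^2$ is a convex function of $v=u-1$, and $u'^2\le u'(\bar x)^2(1-v/b)$. Also $u'''(0)<0$ by Eq.~(\ref{H}). Integrating Eq.~(\ref{SH}) over $[\bar x,x_1]$ and over $[0,\bar x]$ gives
\[
\int_0^b\!\frac{2v\,dv}{\sqrt{1-v/b}}<u'(\bar x)u'''(\bar x)<\int_0^1\!(u-u^3)\,du .
\]
Hence $b^2<3/32$. At the extrema $\sqrt2|K|=(u-1)^2(u+1)$, and $|K|$ decreases. Therefore $(1-u_2)^2(1+u_2)<7/32$, which forces $u_2>3/5>1/\sqrt3$.

{\it Regularity.} Put $\Omega(x)=\int_0^x(1-3u^2)$. By concavity $u\ge x/\bar x$ on $[0,\bar x]$, so $\Omega$ has a first positive zero $x_0\le\bar x$. For $x\ge x_0$ we have $3u^2\ge1$. On $[0,x_0]$,
\[
0\le\kappa\Omega\le3\tanh\kappa x-2\kappa x\le\tfrac12,
\]
so $\kappa x_0<3/2$. If $\phi(0)=0$, then
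\[
-4x\phi\phi'\le(x\phi'-\phi)^2=\Big(\int_0^x\!s\phi''ds\Big)^2\le\frac{x^3}3\int_0^\infty\!\phi''^2 .
\]
It follows that
\[
\int_0^{x_0}\!(3u^2-1)\phi^2=2\int_0^{x_0}\!\Omega\phi\phi'\ge-\frac{3}{32\kappa^4}\int_0^\infty\!\phi''^2 .
\]
The constant equals $3/4$, and the same bound holds for $x<0$. Thus $\int\phi L\phi\ge\frac14\int\phi''^2$ whenever $\phi(0)=0$, and the corank is zero.
\end{proof}

\subsection{The role of the patterns}

Patterns affect the fate of this kink in two ways. First, the Turing instability at $q=\sqrt8$ is subcritical, and this keeps nested kinks away from it.

\begin{lemma}\label{turing}
There is $q_1<\sqrt8$ such that all nested kinks have $q\le q_1$.
\end{lemma}

\begin{proof}
Put $u=1-\frac q2\tilde u(\sqrt{q/2}\,x)$ and $\mu=8/q^2-1$. Then
\[
(1+\partial_x^2)^2\tilde u+\mu\tilde u-b\tilde u^2+\tilde u^3=0,\qquad b=6/q .
\]
The normal form of this equation is known \cite{ip,bk}. In its scaled coordinates $(Z,Z_1)\in\mathbb C^2$, one has $\tilde u=2\sqrt\mu\,\re(Ze^{ix})+O(\mu)$ and
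\begin{align*}
\dot Z&=Z_1+O(\sqrt\mu),\\
4\dot Z_1&=Z+(3-\tfrac{38}{9}b^2)|Z|^2Z+O(\sqrt\mu),
\end{align*}
uniformly on bounded sets. The dot is the derivative in $X=\sqrt\mu\,x$.

Suppose that nested kinks exist with $\mu\to0$. Place $X=0$ at the last point where $|(Z,Z_1)|$ equals a fixed small number. A subsequence converges, on bounded intervals, to a nonzero orbit in the stable manifold of $4\ddot Z=Z-16|Z|^2Z$. On such an orbit $|Z|=8^{-1/2}\sech[(X-X_0)/2]$. The maxima of $u$ near $1$ thus grow before they decay, contrary to Eq.~(\ref{nest}).
\end{proof}

Second, the tail of a kink could grow into a long patch of pattern. The next lemma shows that this costs action.

\begin{lemma}\label{action}
Let $u$ be a periodic solution of Eqs.~(\ref{SH}) and (\ref{H}) formed by one lap and its mirror image. If its range is $[1-a,1+b]$, with $0<a<2$ and $b>0$, then the action of the lap is positive.
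\end{lemma}

\begin{proof}
Let $v=u-1$, so that $f=v(v+1)(v+2)$. Spatial averages are $\langle g\rangle=\int g(v)h(v)dv$, with $h\propto\rho^{-2/3}$. Since $\rho$ is concave, $h$ is convex, and
\begin{equation}\label{mono}
(v+a')^{2/3}h(v)\ \text{is nondecreasing on }(-a',b)
\end{equation}
for every $0<a'\le a$.

Write $s_j=\langle v^j\rangle$ and $\sigma=-s_3$. Equation~(\ref{SH}) gives
\begin{gather*}
\langle f\rangle=2s_1+3s_2-\sigma=0,\\
\langle u''^2-qu'^2\rangle=-2s_2+3\sigma-s_4 .
\end{gather*}
The mean action density is therefore $(2\sigma-s_4)/4$. Suppose that $s_4\ge2\sigma$. Expanding $\langle[u''+\frac q2(v-s_1)]^2\rangle\ge0$ and using $q^2\le8$, we find $2s_1^2\le3\sigma-s_4\le\sigma$. Hence
\begin{equation}\label{key}
\sigma>0,\qquad(3s_2-\sigma)^2\le2\sigma .
\end{equation}
We now restrict $a$ and $b$ until this becomes impossible.

(i) $b<1$. Take $a'=\min(a,1)$. As $f\ge0$ for $-2\le v\le-1$, Eq.~(\ref{mono}) and $\langle f\rangle=0$ give $\int_{-a'}^bf\,(v+a')^{-2/3}dv\le0$. The part with $v<0$ has modulus at most $2/\sqrt3$. If $b\ge1$, the part with $v>0$ is at least $2^{-2/3}\cdot9/4$, which is larger.

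(ii) $b<2a$. Likewise, $\sigma>0$ gives $\int_{-a}^bv^3(v+a)^{-2/3}dv<0$. This reads $\int_0^1[(1+b/a)t^3-1]^3dt<0$. The integral increases with $b/a$ and equals $13/140$ at $b/a=2$.

(iii) $a\le T\equiv3\beta/2$, where $\beta=b/(1+b)$. The polynomial
\[
P=v^3(v+2)-b\beta f=v(v+2)(v-b)(v+\beta)
\]
has $\langle P\rangle\ge0$, and in $(-2,b)$ it is positive only on $(-\beta,0)$. Suppose that $a>T$. If $h(0)\ge h(-\beta)$, convexity gives $\langle P\rangle\le h(0)\int_{-\beta}^\beta P$. This is negative, since $P(t)+P(-t)<0$ for $0<t<\beta$. If $h(0)<h(-\beta)$, convexity gives
\[
\frac{\langle P\rangle}{h(-\beta)}\le\int_{-T}^0P=-T^4\Big(\frac{2-b}{36}-\frac T{30}\Big)<0,
\]
because $b<1$ and $T<3/4$. Both cases are impossible. In particular $a<3/4$ and $a<3b/2$.

Finally, let $c=\min(a,b)$. The function $h(v)+h(-v)$ is nondecreasing on $[0,c)$, so $s_2\ge c^2/3$. From $\langle v^2(v+a)(v-b)\rangle\le0$ and $s_4\ge2\sigma$ we get
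\[
\sigma\le\Lambda s_2,\qquad\Lambda=ab/(2+b-a).
\]
If $a\le b$ then $\Lambda\le ab/2$. Otherwise $a-b<1/4$ and $\Lambda\le4ab/7$. In both cases (i)--(iii) give $\Lambda\le\min(c^2,3/8)$. Equation~(\ref{key}) now yields $(3-\Lambda)^2c^2\le6\Lambda$, hence $(21/8)^2\le6$, which is false.
\end{proof}

\begin{proposition}\label{compact}
(a) Among kinks with $u(0)=0$, the nested ones form an open and closed set.

(b) For each $J_0$, the pairs $(u,q)$ with $u$ nested and $J\le J_0$ form a compact set.

(c) At fixed $q$, nested kinks are isolated.

(d) Along a continuous family $q\mapsto u_q$ of nested kinks, $J$ decreases.
\end{proposition}

\begin{proof}
(a) Equation~(\ref{tail}) preserves the ordering of the distant extrema, and the other extrema are finite in number and nondegenerate. This proves openness.

In a limit of nested kinks, Eq.~(\ref{nest}) holds with weak inequalities. If $u_i=1$, then $u-1$ has one sign beyond $x_i$, contrary to Eq.~(\ref{tail}). So the $x_i$ are distinct extrema joined by laps. By Lemma~\ref{laps}(b) they are nondegenerate and $u_2>-1$. If $u_i=u_{i+2}$, Lemma~\ref{laps}(a) makes $u$ even about $x_{i+1}$, which is impossible for a kink.

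(b) By Lemma~\ref{turing}, $q\le q_1$. Choose $r_0$ so that solutions with $|u-1|\le r_0$ on a half-line decay at a uniform exponential rate. Call a lap $[x_i,x_{i+1}]$ {\it large} if it leaves this band. By Eq.~(\ref{nest}), the large laps come first.

We claim that, for some $\kappa>0$, every large lap with $i\ge2$ and
\[
|u_{i-1}-u_{i+1}|+|u_i-u_{i+2}|\le\kappa
\]
has action at least $\kappa$. Otherwise a limit of translates has three consecutive laps with the same range, and the middle one has nonpositive action. By Lemma~\ref{laps}(a,b) this limit is a periodic solution of the kind in Lemma~\ref{action}, a contradiction.

The sum $\sum_i|u_i-u_{i+2}|$ is uniformly bounded, so only boundedly many laps violate the displayed condition. The action of these laps, of the central lap and of the remaining tail is bounded. The same holds for $x<0$. Thus $J\le J_0$ bounds the number of large laps, and the kinks decay uniformly outside a fixed interval. The Arzel\`a-Ascoli theorem and (a) give compactness.

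(c) The corank is at most one, so the problem at fixed $q$ reduces locally to at most one analytic equation in one unknown. Non-isolated nested kinks therefore form a closed subset that is a one-dimensional manifold. The action is constant on each component, so by (b) each component is a circle.

Such a circle maps injectively, hence homeomorphically, onto the circle of orbits in the stable manifold of $u=1$. By Eq.~(\ref{tail}), the vector $(u(x)-1,u'(x))$ at a large fixed $x$ then winds once around the origin. At $x=0$ it does not wind. But this vector never vanishes on a nested kink, so the two winding numbers agree, a contradiction.

(d) By (c) and the Weierstrass preparation theorem, the family is analytic except at isolated values of $q$. Between these, $dJ/dq=-\frac12\int u'^2<0$.
\end{proof}

\section{The fold of the Maxwell curve}\label{sec:5}

We now prove Theorem~\ref{main}(a). Fix a small $q_0>0$ up to which the kink of Lemma~\ref{primary} continues as a regular nested kink, and let $J_0$ be its action at $q_0$. Let $\mathcal Z$ be the compact set of triples $(u,0,q)$ with $u$ nested, $q\ge q_0$ and $J\le J_0$. Let $\mathcal U$ be a closed neighborhood of $\mathcal Z$ in $\mathcal X^4\times\mathbb R\times[q_0,\sqrt8)$, of small fixed radius.

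Near each point of $\mathcal Z$, the map $\mathcal F_\infty$ is, in $(u,\eta)$, the sum of an isomorphism, a map of rank at most one, and a map with small Lipschitz constant. The same is then true of $\mathcal F_{d_4}$ for large $d_4$. By a finite covering we may assume that these maps are proper on $\mathcal U$ and have corank at most one there. By Proposition~\ref{compact}(a), we may also assume that all zeros of $\mathcal F_\infty$ in $\mathcal U$ are nested kinks.

For large $d_4$, the implicit function theorem gives a regular front of the LLE at $q_0$. We continue it towards larger $q$. Suppose that it approaches a non-regular zero inside $\mathcal U$. There the problem reduces to one analytic equation $G(y,q)=0$, and $G\not\equiv0$ because regular zeros lie nearby.

By Puiseux's theorem, the zero set is locally a finite union of arcs through this point, each with an injective analytic parametrization \cite{bt}. Our branch arrives along one of them. On that arc $\partial_yG$ is not identically zero, so its other half also consists of regular fronts. Either $q$ has a strict maximum at the point, which is the fold we seek, or the branch goes on to larger $q$. Properness and the same local description prevent non-regular points from accumulating. Hence a branch with no fold is a continuous graph over $q$ that reaches the boundary of $\mathcal U$.

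Suppose that this happens for a sequence $d_4\to\infty$. Since $\mathcal F_\infty$ is proper, a subsequence of the graphs converges in the Hausdorff metric. The limit $\Gamma$ is a compact connected set of nested kinks, joining the initial kink to the boundary of $\mathcal U$.

If two points of $\Gamma$ have the same $q$, the arcs between their approximations converge, along a subsequence, to a connected set of kinks at that $q$. By Proposition~\ref{compact}(c) the two points coincide. So $\Gamma$ is itself a continuous graph over $q$. Proposition~\ref{compact}(d) then gives $\Gamma\subset\mathcal Z$, and $\Gamma$ cannot reach the boundary.

The branch therefore folds for all large $d_4$, at some $q_*\in(q_0,\sqrt8)$. Equation~(\ref{q}) gives the bounds on $\Delta_*$ with $C_0=q_0^{-2}$. Stability of the uniform states was shown in Section~\ref{sec:3}. \qed

\section{Dissecting the fold: The necking cascade}\label{sec:6}

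In this section Eq.~(\ref{ode}) is any analytic reversible system, and $\delta=\Delta-\Delta_*$. No conserved quantity is required. We assume the following.

(H1) The equilibria $E_\pm\in\Fix R$ are hyperbolic. At $(S_*,\Delta_*)$, the eigenvalues of $E_+$ closest to the imaginary axis are $\pm\alpha\pm i\omega$, with $\alpha,\omega>0$, and they are simple.

(H2) On an injective analytic curve of fronts from $E_-$ to $E_+$, $\Delta$ has a strict minimum at a front $Q$ with parameters $(S_*,\Delta_*)$. The front $Q$ has corank one and the others are regular.

(H3) Neither $Q-E_+$ nor $\psi$ decays faster than $e^{-\alpha x}$ as $x\to+\infty$. Here $\psi$ is the bounded adjoint solution that spans the cokernel of the front problem.

The front problem reduces to one equation $G(y,\delta)=0$. The fold is {\it simple} if $G_\delta G_{yy}\neq0$ at the origin. We denote by $2\ell$ the length of a plateau at $E_+$.

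\begin{theorem}\label{general}
Assume (H1)--(H3).

(i) The even LSs made of a front near $Q$, a plateau and the reflected front undergo infinitely many necking bifurcations. These obey Eq.~(\ref{law}), and $\ell_{n+1}-\ell_n\to\pi/\omega$.

(ii) If the fold is simple, all such LSs with large $\ell$ form one surface with coordinates $(\xi,\ell)$, on which
\begin{equation}\label{nf}
\begin{split}
\delta&=\xi^2+m(\ell),\\
m(\ell)&=m_0e^{-2\alpha\ell}\big[\cos(2\omega\ell+\varphi_0)+O(e^{-\gamma\ell})\big],
\end{split}
\end{equation}
with $m_0,\gamma>0$. The estimate may be differentiated, and $p=k=1$.

(iii) Let $Q_c$ be an even LS on the background $E_+$ at $(S_*,\Delta_*)$. Suppose that it decays exactly at the rate $\alpha$, and that $W^s(E_+)$ is transverse to $\Fix R$ at $Q_c(0)$. Then (i) and (ii) also hold for the hybrid states that have $Q_c$ at their center, with a plateau and a front on each side.
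\end{theorem}

\begin{proof}
{\it Passage along the plateau.} Move $E_+$ to the origin and fix $\alpha'$ slightly below $\alpha$. For $P\in W^s(E_+)$ near $Q(0)$, let $Q_P$ be the solution with $Q_P(0)=P$, and let $T(x,s)$ be its linearized flow. This flow has an exponential dichotomy on $[0,\infty)$ with rate $\alpha'$. Its projections $\Pi^{s,u}(x)$ are within $O(e^{-\alpha'x})$ of the spectral projections. We take the range of $\Pi^u(0)$ to be a fixed complement $Y$ of $T_{Q(0)}W^s(E_+)$.

A solution that follows $Q$ on $[0,\ell]$ can be written uniquely as $Q_P+V$ with $V(0)\in Y$. Then
\begin{multline*}
V(x)=T(x,\ell)B+\int_0^xT(x,s)\Pi^s(s)\mathcal N\,ds\\
-\int_x^\ell T(x,s)\Pi^u(s)\mathcal N\,ds,
\end{multline*}
where $B=\Pi^u(\ell)V(\ell)$ and $\mathcal N=O(|V|^2)$. For small $B$ this is a contraction, uniformly in $\ell$, both in the supremum norm and in the norm $\sup e^{\alpha'(\ell-x)}|V|$. Its solution satisfies
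\begin{align*}
V(\ell)&=B+O(|B|^2),\\
V(0)&=T(0,\ell)B+O(e^{-\alpha'\ell}|B|^2).
\end{align*}
The map $R$ exchanges the stable and unstable eigenspaces. The symmetry condition $Q_P(\ell)+V(\ell)\in\Fix R$ therefore has the unique small solution
\begin{equation}\label{B}
B=RQ_P(\ell)+O(e^{-2\alpha'\ell}).
\end{equation}
Call the resulting value of $V(0)$ by the name $d_\ell(P,S,\Delta)$.

A covector $\chi$ on $Y$, extended by zero on $T_PW^s(E_+)$, generates a decaying adjoint solution $\psi_\chi$. We have
\[
\langle\chi,d_\ell\rangle=\langle\psi_\chi(\ell),RQ_P(\ell)\rangle+O(e^{-3\alpha'\ell}).
\]
Let $\lambda$ be the eigenvalue near $\alpha+i\omega$. Let $\mathbf e$ be an eigenvector for $-\lambda$, so that $R\mathbf e$ is one for $\lambda$. Let $\mathbf e^*$ be the left eigenvector for $\lambda$ with $\langle\mathbf e^*,R\mathbf e\rangle=2$, in the bilinear pairing. Up to exponentially smaller terms, $Q_P=\re(c_1e^{-\lambda x}\mathbf e)$ and $\psi_\chi=\re(c_2e^{-\lambda x}\mathbf e^*)$. Since $\langle\mathbf e^*,R\bar{\mathbf e}\rangle=0$,
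\begin{equation}\label{jump}
\langle\chi,d_\ell\rangle=\re(c_1c_2e^{-2\lambda\ell})+O(e^{-(2\alpha+\gamma)\ell})
\end{equation}
for some $\gamma>0$. The construction is analytic, and its estimates hold on complex neighborhoods of fixed size in $P,S,\Delta$ and $\ell$. (A bounded change of $\ell$ is a rescaling of $x$ by $1+O(1/\ell)$.) By Cauchy's inequalities they may be differentiated.

{\it The bifurcation equation.} Parametrize a section of $W^u(E_-)$ at $Q(0)$ by $z\in\mathbb R^{N-1}$. Write its points as $P+d$, with $P\in W^s(E_+)$ and $d=d(z,S,\Delta)\in Y$. Fronts solve $d=0$, and LSs solve $d=d_\ell$.

By (H2), the derivative of $d$ in $(z,S)$ has rank $N-1$. For small $h\in Y$, Lyapunov-Schmidt reduction turns $d=h$ into
\[
G(y,\delta)-\langle\chi(y,\delta),h\rangle+O(|h|^2)=0,
\]
with $\chi(0,0)=\psi(0)$. As $d_\ell$ and its derivatives are exponentially small, we can substitute $h=d_\ell$ by the implicit function theorem. The LSs are then the zeros of
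\begin{equation}\label{Phi}
\Phi=G(y,\delta)-\re(c\,e^{-2\lambda\ell})+O(e^{-(2\alpha+\gamma)\ell}).
\end{equation}
Here $c$ and $\lambda$ are analytic in $(y,\delta)$, and $c(0,0)\ne0$ by (H3).

{\it Proof of (i).} By (H2), $G\not\equiv0$, and for small $\delta>0$ it has two distinct roots $y_{1,2}(\delta)\to0$. They are convergent series in a fractional power of $\delta$. Expanding in that power,
\[
G\big(y_1+t(y_2-y_1),\delta\big)=\delta^p\,[g(t)+o(1)],
\]
where $p>0$ is rational and $g$ is a nonzero polynomial with $g(0)=g(1)=0$. After changing the sign of $\Phi$ if needed, $g$ has a strict negative local minimum at some $t_*\in(0,1)$.

At $y=\delta=0$, the oscillating term of $\Phi$ equals $K_0e^{-\nu\theta}\cos\theta$, with $\theta=2\omega\ell+\varphi$, $\nu=\alpha/\omega$ and $K_0>0$. Substitute
\begin{gather*}
y=y_1+t(y_2-y_1),\qquad\theta=2\pi n+\vartheta,\\
\delta=(K_0e^{-2\pi\nu n})^{1/p}\,\tau .
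\end{gather*}
Now $y$ and $\delta$ are exponentially small in $n$, while $\ell=O(n)$. Therefore
\[
K_0^{-1}e^{2\pi\nu n}\Phi\longrightarrow\tau^pg(t)+e^{-\nu\vartheta}\cos\vartheta,
\]
with all derivatives, locally uniformly for $\tau>0$. Near $t=t_*$, $\vartheta=-\arctan\nu$, the zeros form an analytic graph
\[
\tau=\tau_n(t,\vartheta)\longrightarrow\big[e^{-\nu\vartheta}\cos\vartheta/|g(t)|\big]^{1/p}.
\]
The limit has a nondegenerate maximum in $\vartheta$ and a strict minimum in $t$.

The Morse lemma with a parameter gives $\tau_n=M_n(t)-\xi_2^2$. The analytic function $M_n$ has a local minimum that tends to $t_*$, and this minimum has finite even order. After rescaling the coordinates, this is Eq.~(\ref{neck}). The critical values of $\tau_n$ converge to a positive number, which gives Eq.~(\ref{law}). Convergence of $\vartheta$ gives the spacing of the $\ell_n$.

{\it Proof of (ii).} Since $G_\delta\ne0$, we can solve $\Phi=0$ for $\delta$ at all small $y$ and large $\ell$. The result is a function of $y$ with a nondegenerate zero minimum at $y=0$, plus an oscillating term and an error of the form in Eq.~(\ref{Phi}). At fixed $\ell$, the minimum lies at $y=O(e^{-2\alpha'\ell})$. Its value $m(\ell)$ thus has the stated expansion, and the Morse lemma in $y$ gives Eq.~(\ref{nf}).

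{\it Proof of (iii).} Apply the first step also to $Q_c$, obtaining solutions $\tilde U$ on $[0,\ell]$ with data $\tilde P,\tilde B$. By transversality, $Q_c$ persists for nearby parameters, and the condition $\tilde U(0)\in\Fix R$ fixes $\tilde P=Q_c(0)+O(e^{-\alpha'\ell}|\tilde B|)$. Hybrid states correspond to the matching condition $Q_P(\ell)+V(\ell)=R\tilde U(\ell)$. It determines $B$ and $\tilde B$, and gives $B=RQ_c(\ell)+O(e^{-2\alpha'\ell})$ in place of Eq.~(\ref{B}). So $c_1$ becomes the nonzero tail coefficient of $Q_c$, and the rest is unchanged.
\end{proof}

For the LLE with large $d_4$, (H1) was verified in Section~\ref{sec:3}, (H2) in Section~\ref{sec:5}, and (H3) is Lemma~\ref{tails}. Theorem~\ref{general} applied to the folding front gives Theorem~\ref{main}(b). Applied to its mirror image, it gives Theorem~\ref{main}(c). \qed

At a simple fold, Eq.~(\ref{nf}) describes the whole formation of the wide part of the collapsed snake. Each minimum of $m$ creates an isola, and each maximum is a necking bifurcation. For $\Delta<\Delta_*$ there are finitely many isolas, and their number grows like $\log(1/|\delta|)$. At $\Delta_*$ they form an infinite stack. For $\Delta>\Delta_*$, all but finitely many have merged into one curve, whose two ends collapse onto the two fronts born at the fold. This curve then absorbs the remaining isolas one at a time, from the widest states to the narrowest.

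\section{Discussions and conclusions}\label{sec:7}

We have proved that the LLE with strong FOD has infinite cascades of necking bifurcations, located their accumulation point, and derived their scaling law. The proofs also apply with $\mathcal F_\infty$ in place of $\mathcal F_{d_4}$, so the cubic SHE of Ref.~\cite{pr23} has the same cascades. The subcritical Turing instability, on which tristability rests, enters through Lemma~\ref{turing}. It makes the uniform front turn back while both uniform states are still stable.

Theorem~\ref{general} explains why variational and non-variational models behave alike. Its hypotheses concern a single front, and (H3) is automatic for four-dimensional spatial dynamics. Part (iii) covers hybrid states of the type reported in Ref.~\cite{akakpo}. If a standard snake on the background $E_+$ overlaps the fold, each of its transverse states with a leading tail has its own cascade.

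At a simple fold, successive distances $\Delta_n-\Delta_*$ have the limiting ratio $e^{-2\pi\alpha/\omega}$. For Eq.~(\ref{LLE}), $\lambda=\alpha+i\omega$ solves
\[
d_4\lambda^4+\lambda^2=\Delta_*-2I+\sqrt{I^2-1},
\]
where $I$ is the intensity of the plateau. This prediction has no adjustable parameter once the fold is located, and it can be tested by path continuation.

Three limitations remain. First, $d_0$ is not explicit. At the value $d_4=1$ used in Ref.~\cite{akakpo}, our conclusions are therefore conditional on (H1)--(H3). Second, we have not shown that the fold is simple, which is why $p$ and $k$ are not specified in Theorem~\ref{main}. Third, we have not treated the earlier breakup of the standard snakes, or the temporal stability of the patterns and LSs.

\end{document}
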